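\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}

\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill $\square$\par\medskip}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\D}{\Delta}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Short Proof of Existence and Uniqueness of $L^p$-Solutions for Reflected BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hamad\`ene and Popier that a backward stochastic differential equation (BSDE) with one continuous reflecting barrier, a Lipschitz generator and $L^p$ data has a unique $L^p$-solution. Both components of the difference of two solutions are controlled by one non-negative submartingale, and the properties of the reflecting process are read off one pathwise formula. The proof uses only textbook martingale theory and is the same for every $p>1$.
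\end{abstract}

\section{Introduction}

The theory of nonlinear BSDEs goes back to Pardoux and Peng (1990, \cite{PP}). El Karoui et al.\ (1997, \cite{EKPPQ}) added the constraint that the solution should remain above a barrier $L$. Given a Brownian motion $B$, a terminal value $\xi$ and a generator $f$, one then looks for adapted processes $(Y,Z,K)$, with $K$ non-decreasing, such that
\begin{equation}\label{RBSDE}
\begin{gathered}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^T Z_s\,dB_s,\quad t\le T,\\
Y\ge L\quad\text{and}\quad \int_0^T(Y_s-L_s)\,dK_s=0 .
\end{gathered}
\end{equation}
Both papers assume that $f$ is Lipschitz and that the data are square integrable.
\medskip

Hamad\`ene and Popier (2008, \cite{HP}) proved that (\ref{RBSDE}) still has a unique solution when $\xi$, $\sup_t L_t^+$ and $\int_0^T|f(t,0,0)|\,dt$ are only in $L^p$, with $p\in\,]1,2[$. Their fixed point proof rests on five a priori estimates. Three come from the It\^o-type inequality for $|y|^p$ of Briand et al.\ (2003, \cite{BDHPS}), and two from It\^o's formula for $y^2$. It also uses the regularity of the Snell envelope and the existence of optimal stopping times. Their second proof is by penalization, which is also the method used under weaker assumptions on $f$ in \cite{Fan,Kl,RS}. Yao (2020, \cite{Yao}) treats equations with jumps by optimal stopping and a fixed point argument.

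The work closest to ours in method is that of Bouchard et al.\ (2018, \cite{BPTZ}), which covers every $p>1$ and general filtrations. They estimate a supersolution with the help of Meyer's inequality for supermartingales. They point out that this inequality does not apply to a difference of supersolutions, because $K-K'$ is not monotone, and for $p<2$ they too use It\^o's formula for $|y|^p$. Ren, Touzi and Yang (2018, \cite{RTY}) estimate $Y$ through Tanaka's formula, and then $Z$ through a separate computation on $Y^2$.
\medskip

In this article we prove the theorem of \cite{HP}, under the same assumptions, from three observations. The first two concern generators $g$, $g'$ which do not depend on $(y,z)$.
\begin{enumerate}
\item[(a)] The absolute value restores the missing monotonicity. The process $|Y-Y'|+\int|g-g'|\,ds$ is a non-negative submartingale with a known terminal value, and its quadratic variation is $\int|Z-Z'|^2ds$. So the inequalities of Doob and Meyer bound $Y-Y'$ and $Z-Z'$ directly.
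\item[(b)] If $M-K$ is the Snell envelope of a continuous process $X$, a comparison of expectations gives $K_t=\min_{s\ge t}(M_s-X_s)$. The continuity of $K$ and the last condition in (\ref{RBSDE}) follow.
\item[(c)] The estimate in (a) makes the map $g\mapsto f(\cdot,Y,Z)$ a contraction on the whole interval $[0,T]$. This gives existence and uniqueness together.
\end{enumerate}
We thus need no It\^o formula for $|y|^p$ or $y^2$, no optimal stopping time, no penalization or comparison theorem, and no earlier result on BSDEs, even for $p=2$.

The ingredients are classical, and our contribution is the way they are used. The sign of $(Y-Y')\,d(K-K')$, the construction by a Snell envelope and the device of raising the barrier to the non-reflected solution come from \cite{EKPPQ}. The square function bound for non-negative submartingales behind (a) goes back to Burkholder \cite{Bu}. The formula in (b) is a form of Skorokhod's formula (see \cite{EKPPQ,QX}) and of the pathwise duality of Davis and Karatzas \cite{DK}. We obtain it by the argument of Rogers \cite{Ro} and Haugh and Kogan \cite{HK}, before anything is known about the regularity of $K$. Iterating on the finite variation part rather than on $(Y,Z)$ is an idea of Liang, Lyons and Qian \cite{LLQ}. The norm used in (c) is of Bielecki's type; see \cite{KR} for a related way of getting global convergence from estimates on the intervals $[t,T]$.
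\medskip

Section 2 gives the setting and the two estimates we need. Section 3 contains the construction of the solution and the main result, Theorem \ref{main}. The convergence of the penalization scheme and the application to PDEs, which are further results of \cite{HP}, are not discussed here.

\section{Notation, assumptions and preliminary estimates}

Fix $T>0$ and $p\in\,]1,\infty[$, and put $q=p/(p-1)$. Let $B$ be a $d$-dimensional Brownian motion on $(\Omega,\cF,P)$, with completed natural filtration $(\cF_t)_{t\le T}$. We write $\cT_t$ for the set of stopping times with values in $[t,T]$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
\begin{gather*}
\|Y\|_{\cS^p_t}=\Big\|\sup_{t\le s\le T}|Y_s|\Big\|_p,\qquad
\|Z\|_{\cM^p_t}=\Big\|\Big(\int_t^T|Z_s|^2ds\Big)^{1/2}\Big\|_p,\\
\|g\|_{\cG^p_t}=\Big\|\int_t^T|g_s|\,ds\Big\|_p .
\end{gather*}
The index $t$ is omitted when $t=0$, and $\|g\|_{\cG^p_t}=0$ for $t>T$. We use three Banach spaces:

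$(i)$ $\cS^p$, the real continuous adapted processes with $\|Y\|_{\cS^p}<\infty$;

$(ii)$ $\cM^p$, the $\R^d$-valued predictable processes with $\|Z\|_{\cM^p}<\infty$;

$(iii)$ $\cG^p$, the real progressive processes with $\|g\|_{\cG^p}<\infty$.

\noindent In the last two, processes which agree $dt\otimes dP$-a.e.\ are identified.
\medskip

The data are a real $\cF_T$-measurable variable $\xi$, a real continuous adapted process $L$, and a function $f:[0,T]\times\Omega\times\R\times\R^d\to\R$, measurable for the product of the progressive and Borel $\sigma$-fields. The assumptions are those of \cite{HP}:
\begin{enumerate}
\item[(H1)] $\xi\in L^p(\Omega)$;
\item[(H2)] $f(\cdot,0,0)\in\cG^p$, and for some constant $\kappa$, a.s.\ for all $t,y,y',z,z'$,
$$|f(t,y,z)-f(t,y',z')|\le\kappa(|y-y'|+|z-z'|);$$
\item[(H3)] $L_T\le\xi$ and $L^+\in\cS^p$.
\end{enumerate}
They are in force throughout, and $\xi$ and $L$ never change.

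\begin{defin}
An $L^p$-solution associated with $(f,\xi,L)$ is a triple $(Y,Z,K)\in\cS^p\times\cM^p\times\cS^p$ such that $K$ is non-decreasing, $K_0=0$, and (\ref{RBSDE}) holds a.s.
\end{defin}

We recall the textbook results on which the proof relies. For (R1), (R3) and martingale representation see \cite[Chapters II and IV--VI]{RY}, and for the Doob--Meyer decomposition see \cite[Chapter VII]{DM}.
\begin{enumerate}
\item[(R1)] \emph{Doob and Burkholder--Davis--Gundy.} A non-negative RCLL submartingale $S$ on $[t,T]$ satisfies $\|S\|_{\cS^p_t}\le q\|S_T\|_p$. The quantities $\|\int_t^\cdot Z\,dB\|_{\cS^p_t}$ and $\|Z\|_{\cM^p_t}$ are comparable, with constants depending only on $p$. In particular $\int Z\,dB$ is a martingale if $Z\in\cM^p$.

\item[(R2)] \emph{Doob--Meyer and representation.} An RCLL supermartingale $U$ on $[t,T]$ with $\sup|U|$ integrable can be written in a unique way as $M-K$, where $M$ is a martingale and $K$ is predictable, RCLL and non-decreasing with $K_t=0$. Every martingale on $[t,T]$ has the form $M_t+\int_t^\cdot Z\,dB$ with $Z$ predictable, and so is continuous.

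\item[(R3)] \emph{Tanaka and occupation times.} Let $\sgn(0)=0$. For a continuous semimartingale $V$ we have $d|V|=\sgn(V)\,dV+d\ell$, with $\ell$ continuous, adapted and non-decreasing. Moreover $\int_0^T\ind_{\{V_s=0\}}\,d\langle V\rangle_s=0$.

\item[(R4)] \emph{Snell envelope.} Let $X$ be continuous and adapted, with $\sup|X|$ integrable. Then $U_t=\esssup_{\tau\in\cT_t}\E[X_\tau|\cF_t]$ has an RCLL version. It is a supermartingale, $U\ge X$, and $\E U_t=\sup_{\tau\in\cT_t}\E X_\tau$. (See \cite[Appendix D]{KS} for $X\ge0$. In general, add the martingale $\E[\sup|X|\,|\cF_t]$ to $X$.)
\end{enumerate}

The first lemma is Meyer's inequality. We include the classical proof, due to Garsia and Neveu (see \cite[Chapter VI]{DM}).

\begin{lem}\label{meyer}
Let $t<T$ and let $U$ be an RCLL supermartingale on $[t,T]$ with $\|U\|_{\cS^p_t}<\infty$. Write $U=M-K$ and $dM=Z\,dB$ as in (R2). Then, for a constant $c_p$ depending only on $p$,
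$$\|K_T\|_p+\|Z\|_{\cM^p_t}\le c_p\|U\|_{\cS^p_t}.$$
\end{lem}
\begin{proof}
Put $U^*=\sup|U|$. For $\lambda>0$ let $\tau=\inf\{s\ge t:K_s\ge\lambda\}\wedge T$. Since $K_{\tau-}\le\lambda$ and $M$ is continuous,
$$K_T-\lambda\le K_T-K_{\tau-}\le M_T-M_\tau+2U^*.$$
Integrate over the event $\{K_T\ge\lambda\}=\{K_\tau\ge\lambda\}\in\cF_\tau$. We get
$$\E(V-\lambda)^+\le2\,\E[U^*\ind_{\{V\ge\lambda\}}]$$
for $V=K_T$, and hence also for $V=K_T\wedge n$. Integration against $p(p-1)\lambda^{p-2}d\lambda$ gives $\E V^p\le2p\,\E[U^*V^{p-1}]$. By H\"older's inequality $\|K_T\wedge n\|_p\le2p\|U^*\|_p$, and we let $n\to\infty$. The bound on $Z$ follows from (R1), since $|M-M_t|\le2U^*+K_T$.
\end{proof}

The second lemma is our only estimate on the difference of two solutions. An element of $\cG^p$ is regarded as a generator which does not depend on $(y,z)$. We write $\D Y=Y-Y'$, and likewise $\D Z$, $\D K$, $\D g$.

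\begin{lem}\label{stab}
Let $g,g'\in\cG^p$, and let $(Y,Z,K)$, $(Y',Z',K')$ be $L^p$-solutions associated with $(g,\xi,L)$, $(g',\xi,L)$. Then, with $C_p=q(1+c_p)$,
$$\|\D Y\|_{\cS^p_t}+\|\D Z\|_{\cM^p_t}\le C_p\|\D g\|_{\cG^p_t},\qquad 0\le t<T.$$
\end{lem}
\begin{proof}
On $\{Y>Y'\}$ we have $Y>L$, so $dK$ does not charge this set. In the same way $dK'$ does not charge $\{Y<Y'\}$. Hence $\sgn(\D Y)\,d(\D K)\le0$. Set
$$S_u=|\D Y_u|+\int_t^u|\D g_s|\,ds,\qquad t\le u\le T.$$
By (R3),
$$dS=\sgn(\D Y)\D Z\,dB+\big(|\D g|-\sgn(\D Y)\D g\big)du-\sgn(\D Y)\,d(\D K)+d\ell .$$
The first term defines a martingale, and the other three define continuous non-decreasing processes. So $S$ is a non-negative submartingale. As $\D Y_T=0$, Doob's inequality gives
$$\|\D Y\|_{\cS^p_t}\le\|S\|_{\cS^p_t}\le q\|S_T\|_p=q\|\D g\|_{\cG^p_t}.$$
By (R3) again, $\D Z=0$ a.e.\ on $\{\D Y=0\}$. Therefore Lemma \ref{meyer}, applied to $-S$, gives
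$$\|\D Z\|_{\cM^p_t}=\|\sgn(\D Y)\D Z\|_{\cM^p_t}\le c_p\|S\|_{\cS^p_t}\le qc_p\|\D g\|_{\cG^p_t},$$
which completes the proof.
\end{proof}

\section{Existence and uniqueness via the Snell envelope}

We start with a generator which does not depend on $(y,z)$.

\begin{thm}\label{frozen}
For each $g\in\cG^p$ there is a unique $L^p$-solution $(Y^g,Z^g,K^g)$ associated with $(g,\xi,L)$.
\end{thm}
\begin{proof}
Lemma \ref{stab} shows that $Y$ and $Z$ are unique, and the equation then determines $K$. For existence, define the continuous processes
$$G_t=\int_0^tg_s\,ds,\qquad R_t=\E[\xi+G_T|\cF_t],\qquad X_t=(L_t+G_t)\vee\big(R_t-(T-t)\big),$$
$$\Gamma_t=\E\Big[\,|\xi|+\int_0^T|g_s|\,ds+\sup_{s\le T}L_s^+\,\Big|\,\cF_t\Big].$$
We have $X_T=\xi+G_T$ by (H3), and $\Gamma\in\cS^p$ by Doob's inequality. Since $|R|\le\Gamma$ and $R-T\le X\le\Gamma$, the process $X$ is in $\cS^p$. Its Snell envelope $U$ satisfies $R\le U\le\Gamma$. By Lemma \ref{meyer},
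$$U=M-K,\qquad dM=Z\,dB,\qquad Z\in\cM^p,\qquad K_T\in L^p(\Omega).$$

We claim that $K$ coincides with the continuous process
\begin{equation}\label{path}
I_t=\min_{t\le s\le T}(M_s-X_s).
\end{equation}
Indeed $K_t\le K_s=M_s-U_s\le M_s-X_s$ for all $s\ge t$, so $K_t\le I_t$. On the other hand, by optional sampling and (R4),
$$\E I_t\le\inf_{\tau\in\cT_t}\E[M_\tau-X_\tau]=\E M_t-\E U_t=\E K_t .$$
Thus $K_t=I_t$ a.s., and by right continuity this holds for all $t$ simultaneously. In particular $K$ and $U$ are continuous.

Now put $Y=U-G$. Then $Y\in\cS^p$, $Y\ge L$, $Y_T=\xi$ and
$$dY=-g\,dt-dK+Z\,dB .$$
It remains to check the last condition in (\ref{RBSDE}). Suppose that $t<T$ and $Y_t>L_t$. Since also $U_t\ge R_t>R_t-(T-t)$, we have $U_t>X_t$, that is, $M_t-X_t>I_t$. By continuity $M-X>I_t$ on a neighbourhood of $t$, so (\ref{path}) shows that $K=I$ is constant near $t$. As $dK$ has no atom at $T$, we conclude that $\int_0^T(Y_s-L_s)\,dK_s=0$.
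\end{proof}

For a general generator $f$ we define
$$\Psi(g)_t=f(t,Y^g_t,Z^g_t),\qquad g\in\cG^p .$$
By (H2) and the Cauchy--Schwarz inequality, $f(\cdot,Y,Z)\in\cG^p$ whenever $(Y,Z)\in\cS^p\times\cM^p$. So $\Psi$ maps $\cG^p$ into itself. Choose $\delta\in\,]0,1]$ such that $\kappa C_p\sqrt\delta\le1/4$, and put
$$N(g)=\sup_{0\le t<T}2^{t/\delta}\|g\|_{\cG^p_t}.$$
This is an equivalent norm on $\cG^p$, since $\|g\|_{\cG^p}\le N(g)\le2^{T/\delta}\|g\|_{\cG^p}$.

\begin{prop}\label{contract}
For all $g,g'\in\cG^p$ we have $N(\Psi(g)-\Psi(g'))\le\frac12N(g-g')$.
\end{prop}
\begin{proof}
Let $h=\Psi(g)-\Psi(g')$, so that $|h|\le\kappa(|\D Y|+|\D Z|)$. Split the integral $\int_t^T|h_s|\,ds$ at $(t+\delta)\wedge T$. The Cauchy--Schwarz inequality on the first piece, followed by Lemma \ref{stab}, gives
\begin{align*}
\|h\|_{\cG^p_t}&\le\kappa\sqrt\delta\,\big(\|\D Y\|_{\cS^p_t}+\|\D Z\|_{\cM^p_t}\big)+\|h\|_{\cG^p_{t+\delta}}\\
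&\le\tfrac14\|\D g\|_{\cG^p_t}+\|h\|_{\cG^p_{t+\delta}} .
\end{align*}
Multiply by $2^{t/\delta}$ and take the supremum over $t$. This yields $N(h)\le\frac14N(\D g)+\frac12N(h)$, which is the claim because $N(h)$ is finite.
\end{proof}

We can now prove the theorem of Hamad\`ene and Popier, which is the case $p\in\,]1,2[$ of the following statement.

\begin{thm}\label{main}
Let $p>1$ and assume (H1)--(H3). Then the reflected BSDE (\ref{RBSDE}) associated with $(f,\xi,L)$ has exactly one $L^p$-solution.
\end{thm}
\begin{proof}
By Proposition \ref{contract} and Banach's theorem, $\Psi$ has a unique fixed point $g\in\cG^p$. As $g=f(\cdot,Y^g,Z^g)$, the triple $(Y^g,Z^g,K^g)$ is an $L^p$-solution. Conversely, let $(Y,Z,K)$ be any $L^p$-solution and put $g'=f(\cdot,Y,Z)\in\cG^p$. The uniqueness in Theorem \ref{frozen} gives $(Y,Z,K)=(Y^{g'},Z^{g'},K^{g'})$. Hence $\Psi(g')=g'$, and so $g'=g$.
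\end{proof}

\begin{rem}\normalfont
The a priori bound of \cite{HP} was not needed, but it follows at once. The proof of Theorem \ref{frozen} shows that
$$\|Y^g\|_{\cS^p}+\|Z^g\|_{\cM^p}+\|K^g_T\|_p\le C\big(\|\xi\|_p+\|g\|_{\cG^p}+\|L^+\|_{\cS^p}\big),$$
with $C$ depending only on $p$. By Proposition \ref{contract} the fixed point satisfies $N(g)\le2N(\Psi(0))$, and $\Psi(0)$ is controlled by (H2) and the same bound for the generator $0$. So the solution of (\ref{RBSDE}) satisfies this bound with $f(\cdot,0,0)$ in place of $g$ on the right, and with $C$ depending only on $p$, $\kappa$ and $T$.
\end{rem}

\end{document}
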